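# Complete Dictionary Recovery over the Sphere: A Short Proof of the Geometric Picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider data $Y=A_0X_0$, where $A_0$ is an invertible $n\times n$ matrix and $X_0$ has independent Bernoulli–Gaussian entries. Sun, Qu and Wright proved that, with high probability, a smoothed $\ell^1$ objective for recovering $A_0$ has no spurious local minimizer on the sphere. Moving away from a target solution, one meets a region of strong convexity, then one of large gradient, and then one of negative curvature.

We give a short, self-contained proof of their theorems for both orthogonal and complete dictionaries. It rests on a formula for the expected objective along a ray, a single covering argument, and a trace inequality. The proof also yields a wider range of smoothing parameters and smaller sample sizes. In particular, the condition number of $A_0$ disappears from the statement.

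## I. Introduction

Can an invertible matrix $A_0\in\mathbb R^{n\times n}$ be recovered from $Y=A_0X_0\in\mathbb R^{n\times p}$ when all we know about $X_0$ is that it is sparse? The rows of $X_0$ lie in the row space of $Y$, so one can search that space for sparse vectors [3]. Sun, Qu and Wright [1] do so by minimizing

$$
f(q;\widehat Y)=\frac1p\sum_{k=1}^p h(q^*\widehat y_k),\qquad h(z)=\mu\log\cosh(z/\mu),
$$

over unit vectors $q$. Here $\widehat Y$ is $Y$ or a whitened version of it, and $h$ is a smooth approximation to $|\cdot|$. The problem is nonconvex, and the main theorems of [1] explain why it is nevertheless tractable.

### A. Dictionary Recovery and Our Results

As in [1], the entries of $X_0$ are i.i.d. $\mathrm{BG}(\theta)$: each is the product of a Bernoulli($\theta$) variable and an independent standard Gaussian. We prove the following.

**Theorem I.1 (Informal; see Section II-A).** *Let $\theta\in(0,1/2)$ and let $\mu$ be small. Once $p$ exceeds a fixed polynomial in $n$, $1/\theta$ and $1/\mu$, with high probability the objective has exactly $2n$ local minimizers on the sphere. Each approximately recovers a signed row of $X_0$.*

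The precise statements contain Theorems II.1 and II.3 of [1] and their corollaries, with the same regions. The hypotheses compare as follows, where $\kappa$ is the condition number of $A_0$ and absolute constants are omitted.

| | In [1] | Here |
|---|---|---|
| Upper bound on $\mu$ | $\min\{\theta/n,\ n^{-5/4}\}$ | $\min\{\theta,\ n^{-1/2}\}$ |
| Samples, orthogonal $A_0$ | $\frac{n^3}{\theta^2\mu^2}\log\frac n{\mu\theta}$ | $\frac{n^3}{\theta\mu^2}\log\frac n{\mu\theta}$ |
| Samples, complete $A_0$ | $\frac{\kappa^8}{\theta^2}\max\{\frac{n^4}{\mu^4},\frac{n^5}{\mu^2}\}\log^4\frac{\kappa n}{\mu\theta}$ | $\frac{n^4}{\theta\mu^4}\log\frac n{\mu\theta}$ |

The recovery algorithm announced in the introduction of [1] is developed in the companion paper [2]. We do not revisit it here.

### B. Main Ingredients

**1) Average first, then differentiate.** Given the support of a column $x$ of $X_0$, the variable $q^*x$ is Gaussian. The expected objective is therefore an average of values of one scalar function, $\psi(s)=\mathbb E\,h(sZ)$ with $Z\sim\mathcal N(0,1)$. Along a ray of length $r$ it takes the form

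$$
(1-\theta)\,\mathbb E\,\psi(ar)+\theta\,\mathbb E\,\psi\big(\sqrt{1-(1-a^2)r^2}\big),
$$

with a random $a\in[0,1]$. If $h$ were $|\cdot|$, then $\psi$ would be linear. The first term would be linear in $r$, and the second would be an average of concave elliptical arcs. This is the source of the negative curvature. The whole effect of smoothing on it is controlled by $s^2\psi''(s)\le\mu$, which follows from $|y|\le\cosh y$.

In [1], the Hessian is expanded first and three Gaussian integrals are estimated separately. Their leading terms nearly cancel, which calls for power series for $1-\tanh^2$ and fine Gaussian tail bounds. In the formula above, the cancellation has already taken place.

**2) Concentrate before choosing coordinates.** In $\mathbb R^n$, the gradient of $f$, its Hessian and the sample covariance are all averages of the form $\varphi(q^*x)(v^*x)^j$. One uniform estimate covers all three. It replaces the three concentration propositions, three Lipschitz propositions and three covering arguments of [1].

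**3) Treat whitening as a change of variables.** Up to a rotation, the whitened data equal $MX_0$, and a trace inequality shows that $M$ is close to $I$. Since $f(q;MX_0)=f(M^*q;X_0)$, the same uniform estimate handles complete dictionaries.

### C. Prior Work and Connections

*Landscapes in dictionary learning.* The statements, the coordinates, the whitening step and the plan of passing from expectation to finite samples are due to [1]. Conditioning on the support is also used there. For the unsmoothed objective it gives $\mathbb E|q^*x|=\sqrt{2/\pi}\;\mathbb E\|q_{\operatorname{supp}x}\|$, which is the starting point of Bai, Jiang and Sun [5]. Our first ingredient is a smoothed version of that formula, differentiated twice along a ray.

Gilboa, Buchanan and Wright [4] and the authors of [5] prove gradient bounds on regions that avoid the saddle points. Shi and Chi [6] analyze similar regions for blind deconvolution, and Wang, Zarifis and Diakonikolas [7] recover the local gradient bound of [5] from a general criterion. These results concern parts of the sphere. We know of no proof of the full three-region theorem other than that of Sun, Qu and Wright.

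*Uniform convergence.* Our covering argument is the standard one, in the form used by Mei, Bai and Montanari [8]: a very fine net, with Markov's inequality for the discretization error. We carry it out in full and keep track of $\theta$.

*Whitening.* Li [9] showed that the orthogonal polar factor of a matrix is stable under multiplicative perturbations, whatever the condition number. Lemma II.8 is a bound of this kind, with a direct proof. Using positivity of eigenvalues to bound a trace is a familiar step in proofs of Gaussian transport inequalities, which go back to Talagrand [10].

### D. Notation

We write $(\cdot)^*$ for transposition, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The vector $x\in\mathbb R^n$ has i.i.d. $\mathrm{BG}(\theta)$ entries, and $\bar x$ consists of its first $n-1$ coordinates. The columns of $X_0$ are $x^{(1)},\dots,x^{(p)}$. The letter $Z$ denotes a standard Gaussian variable. The letter $C$ denotes an absolute constant that may change from line to line.

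## II. The High-dimensional Function Landscape

Throughout, we assume

$$
n\ge2,\qquad 0<\theta<\tfrac12,\qquad 0<\mu\le10^{-5}\min\{\theta,\ n^{-1/2}\}. \tag{II.1}
$$

Following [1], set

$$
q(w)=\big(w,\sqrt{1-\|w\|^2}\big),\qquad g(w;\widehat Y)=f(q(w);\widehat Y),\qquad \Gamma=\Big\{w\in\mathbb R^{n-1}:\|w\|<\sqrt{\tfrac{4n-1}{4n}}\Big\}.
$$

The closure of $\Gamma$ is the union of

$$
R_1=\Big\{\|w\|\le\tfrac{\mu}{4\sqrt2}\Big\},\quad
R_2=\Big\{\tfrac{\mu}{4\sqrt2}\le\|w\|\le\tfrac1{20\sqrt5}\Big\},\quad
R_3=\Big\{\tfrac1{20\sqrt5}\le\|w\|\le\sqrt{\tfrac{4n-1}{4n}}\Big\}.
$$

We say that a function $g$ has the *three-region property with constant* $c$ if

$$
\nabla^2g(w)\succeq\frac{c\theta}{\mu}I\ \text{ on }R_1,\qquad
\frac{w^*\nabla g(w)}{\|w\|}\ge c\theta\ \text{ on }R_2,\qquad
\frac{w^*\nabla^2g(w)\,w}{\|w\|^2}\le-c\theta\ \text{ on }R_3 .
$$

### A. Main Geometric Theorems

In the following statements, $C_0$ and $C_1$ are absolute constants.

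**Theorem II.1 (Orthogonal dictionary).** *Let $A_0=I$ and*

$$
p\ge C_0\,\frac{n^3}{\theta\mu^2}\log\frac n{\mu\theta}.
$$

*With probability at least $1-p^{-6}$, the function $g(\cdot\,;X_0)$ has the three-region property with constant $1/40$ and has exactly one local minimizer $w_\star$ in $\Gamma$. This minimizer satisfies*

$$
\|w_\star\|\le\min\Big\{C_1\mu\sqrt{\frac{n\log p}{\theta p}},\ \frac\mu{16}\Big\}. \tag{II.2}
$$

Any other orthogonal $A_0$ only rotates the landscape, because $f(q;A_0X_0)=f(A_0^*q;X_0)$.

**Corollary II.2.** *Under the same hypotheses, with probability at least $1-p^{-5}$, the function $f(\cdot\,;X_0)$ has exactly $2n$ local minimizers on the sphere. There is one near each of the vectors $\pm e_i$, at distance at most $\sqrt2$ times the bound in (II.2).*

*Proof.* The map $w\mapsto q(w)$ is a homeomorphism from $\Gamma$ onto the open cap $\{q_n>1/(2\sqrt n)\}$, and $\|q(w)-e_n\|\le\sqrt2\|w\|$. The law of $X_0$ is invariant under signed permutations of its rows. So the theorem applies to all $2n$ caps $\{\pm q_i>1/(2\sqrt n)\}$, except with probability $2np^{-6}\le p^{-5}$. These caps cover the sphere, and each contains exactly one local minimizer. The minimizers are distinct because each is close to the center of its cap. ∎

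**Theorem II.3 (Complete dictionary).** *Let $A_0$ be invertible, with singular value decomposition $U\Sigma V^*$. Let $\overline Y=\sqrt{p\theta}\,(YY^*)^{-1/2}Y$ and*

$$
p\ge C_0\,\frac{n^4}{\theta\mu^4}\log\frac n{\mu\theta}.
$$

*With probability at least $1-p^{-6}$, the matrix $\overline Y$ is well defined, and $g(\cdot\,;VU^*\overline Y)$ has the three-region property with constant $1/40$ and exactly one local minimizer $w_\star$ in $\Gamma$. This minimizer satisfies $\|w_\star\|\le\mu/16$.*

**Corollary II.4.** *Under the same hypotheses, with probability at least $1-p^{-5}$, the function $f(\cdot\,;VU^*\overline Y)$ has exactly $2n$ local minimizers on the sphere, one within $\sqrt2\mu/16$ of each $\pm e_i$.*

*Proof.* Let $\Pi$ be a signed permutation matrix. Replacing $(A_0,X_0,V)$ by $(A_0\Pi^*,\Pi X_0,\Pi V)$ leaves $Y$ unchanged and turns $VU^*\overline Y$ into $\Pi VU^*\overline Y$. So the proof of Corollary II.2 applies. ∎

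### B. Technical Results for Orthogonal Dictionaries

Let $F(q)=\mathbb E\,h(q^*x)$ for $q\in\mathbb R^n$, and let $G(w)=F(q(w))$. The first proposition describes the expected landscape.

**Proposition II.5.** *The function $G$ has the three-region property with constant $1/20$.*

The second is our only concentration result. Let $B$ be the closed ball of radius $2$ about the origin in $\mathbb R^n$, and put

$$
\varepsilon=\sqrt{\frac{n\log p}{\theta p}}.
$$

Call two pairs $(q,v),(q',v')\in B\times B$ *$\eta$-close* if $\|q-q'\|\le\eta$ and $\|v-v'\|\le\eta$.

**Proposition II.6.** *Let $\varphi:\mathbb R\to[-1,1]$ be $(1/\mu)$-Lipschitz and let $j\in\{1,2\}$. Define*

$$
W(q,v;x)=\varphi(q^*x)(v^*x)^j,\qquad T(q,v)=\mathbb E\,W(q,v;x),\qquad \widehat T(q,v)=\frac1p\sum_{k=1}^pW(q,v;x^{(k)}).
$$

*(a) The values of $T$ at $\eta$-close pairs differ by at most $C\theta\eta/\mu$.*

*(b) If $p\ge1/\mu$ and $\varepsilon\le1$, then $\sup_{B\times B}|\widehat T-T|\le C\theta\varepsilon$ with probability at least $1-2p^{-8}$.*

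The third is deterministic. Call a data matrix $\widehat Y$ *$\delta$-accurate* if, for every unit vector $q$, the Euclidean derivatives satisfy

$$
\|\nabla f(q;\widehat Y)-\nabla F(q)\|\le\theta\delta,\qquad \mu\,\|\nabla^2f(q;\widehat Y)-\nabla^2F(q)\|\le\theta\delta .
$$

**Proposition II.7.** *If $\widehat Y$ is $\delta$-accurate with $\delta\le\mu/(320n)$, then $g(\cdot\,;\widehat Y)$ has the three-region property with constant $1/40$. It has exactly one local minimizer $w_\star$ in $\Gamma$, and $\|w_\star\|\le40\mu\delta\le\mu/16$.*

### C. Extending to Complete Dictionaries

Let $S=X_0X_0^*/(p\theta)$. Whenever $S$ is positive definite,

$$
VU^*\overline Y=MX_0,\qquad\text{where}\quad M=VU^*(A_0SA_0^*)^{-1/2}A_0 .
$$

The complete case needs only one further fact, which holds for every invertible $A_0$.

**Lemma II.8.** *If $\|S-I\|\le1/2$, then $\|M-I\|\le\sqrt{2n}\,\|S-I\|$.*

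## III. Discussion

The proof shows where the restrictions on $\mu$ come from. The bound $\mu\lesssim\theta$ keeps the convexity created by smoothing below the negative curvature. The bound $\mu\lesssim n^{-1/2}$ keeps the smoothing scale below the last coordinate of $q(w)$.

We do not claim that the sample sizes are optimal. The complete case costs an extra factor of $n/\mu^2$. A factor $n$ comes from passing through the Frobenius norm in Lemma II.8, and a factor $1/\mu^2$ comes from the worst-case Lipschitz bound in Proposition II.6(a). It would be interesting to know whether the orthogonal sample size suffices for every complete dictionary.

## IV. Proofs of Technical Results

We first record two calculations.

*Moments.* Given the support $\mathcal I$ of $x$, the variable $v^*x$ has the law of $\|v_{\mathcal I}\|Z$. Since $\mathbb E\|v_{\mathcal I}\|^2=\theta\|v\|^2$ and $\|v_{\mathcal I}\|\le\|v\|$,

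$$
\mathbb E(v^*x)^2=\theta\|v\|^2,\qquad \mathbb E|v^*x|^m\le\theta\|v\|^m\,\mathbb E|Z|^m\quad(m\ge2). \tag{IV.1}
$$

*Chain rule.* For $w$ in the closure of $\Gamma$, write $t=\sqrt{1-\|w\|^2}$. Then $t\ge1/(2\sqrt n)\ge8\mu$. The first two derivatives of $q(w)$ in a unit direction $u\in\mathbb R^{n-1}$ are

$$
\dot q=\Big(u,-\frac{w^*u}t\Big),\qquad \ddot q=-\Big(\frac1t+\frac{(w^*u)^2}{t^3}\Big)e_n .
$$

Thus $\|\dot q\|\le1/t$ and $\|\ddot q\|\le1/t^3$. For any smooth $\Phi$ on $\mathbb R^n$,

$$
\partial_u(\Phi\circ q)=\dot q^*\nabla\Phi,\qquad \partial_u^2(\Phi\circ q)=\dot q^*(\nabla^2\Phi)\,\dot q+\ddot q^*\nabla\Phi . \tag{IV.2}
$$

The derivatives $h'(z)=\tanh(z/\mu)$ and $h''(z)=\mu^{-1}\operatorname{sech}^2(z/\mu)$ are bounded, so we may differentiate under expectations.

### A. Proof of Proposition II.5

From $|\tanh y|\le|y|\le\cosh y$ we obtain

$$
\operatorname{sech}^2y\ge1-y^2,\qquad y\tanh y\ge y^2-\tfrac13y^4,\qquad y^2\operatorname{sech}^2y\le1, \tag{IV.3}
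$$

where the second inequality comes from integrating the first. Fix a unit vector $u\in\mathbb R^{n-1}$.

**Strong convexity on $R_1$.** By (IV.2),

$$
\partial_u^2G(w)=\mathbb E\big[h''(q^*x)(\dot q^*x)^2\big]+\mathbb E\big[h'(q^*x)\,\ddot q^*x\big].
$$

The second term is at least $-\mathbb E|x_n|/t^3\ge-2\theta$. The first integrand is nonnegative, so we keep only the event $x_n=0$. This event has probability at least $1/2$ and is independent of $\bar x$. By (IV.3), Cauchy–Schwarz and (IV.1), the first term is at least

$$
\frac1{2\mu}\,\mathbb E\Big[\Big(1-\frac{(w^*\bar x)^2}{\mu^2}\Big)(u^*\bar x)^2\Big]\ge\frac\theta{2\mu}\Big(1-\frac{3\|w\|^2}{\mu^2}\Big)\ge\frac{29\,\theta}{64\,\mu}.
$$

Hence $\partial_u^2G(w)\ge\theta/(20\mu)$.

**The objective along a ray.** Let $\psi(s)=\mathbb E\,h(sZ)$, so that

$$
\psi'(s)=\mathbb E\big[Z\tanh(sZ/\mu)\big],\qquad \psi''(s)=\mu^{-1}\,\mathbb E\big[Z^2\operatorname{sech}^2(sZ/\mu)\big].
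$$

Then $\psi'$ is nondecreasing and at most $1$. By (IV.3) and $\mathbb EZ^4=3$,

$$
\psi'(\mu\tau)\ge\tau-\tau^3\quad(\tau\ge0),\qquad s^2\psi''(s)\le\mu . \tag{IV.4}
$$

Let $\mathcal J$ be the support of $\bar x$, and put $a=\|u_{\mathcal J}\|$ and $b=1-a^2$. Both lie in $[0,1]$, with $\mathbb Ea^2=\theta$ and $\mathbb Eb=1-\theta$.

Take $w=ru$. Given the support of $x$, the variable $q(w)^*x$ is a centered Gaussian. Its standard deviation is $ar$ if $n$ is not in the support, and $\sigma=\sqrt{1-br^2}\in[t,1]$ otherwise. Therefore

$$
\rho(r):=G(ru)=(1-\theta)\,\mathbb E\,\psi(ar)+\theta\,\mathbb E\,\psi(\sigma).
$$

Since $d\sigma/dr=-br/\sigma$ and $d^2\sigma/dr^2=-b/\sigma^3$,

$$
\rho'(r)=(1-\theta)\,\mathbb E\big[a\,\psi'(ar)\big]-\theta\,\mathbb E\Big[\frac{br}\sigma\,\psi'(\sigma)\Big],
$$

$$
\rho''(r)=(1-\theta)\,\mathbb E\big[a^2\psi''(ar)\big]-\theta\,\mathbb E\Big[\frac b{\sigma^3}\big(\psi'(\sigma)-br^2\sigma\,\psi''(\sigma)\big)\Big].
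$$

These are the two quantities to be bounded on $R_2$ and $R_3$.

**Large gradient on $R_2$.** Here $r\ge\mu/6$, so (IV.4) gives $a\,\psi'(ar)\ge a\,\psi'(\mu a/6)\ge a^2/7$. Also $r/\sigma\le r/t\le1/\sqrt{1999}<1/42$. Hence

$$
\rho'(r)\ge\theta(1-\theta)\Big(\frac17-\frac1{42}\Big)\ge\frac\theta{20}.
$$

**Negative curvature on $R_3$.** Since $\sigma\ge t\ge8\mu$, (IV.4) gives

$$
\psi'(\sigma)\ge\psi'(\mu/2)\ge\frac38,\qquad \sigma\,\psi''(\sigma)\le\frac\mu\sigma\le\frac18,\qquad a^2\psi''(ar)\le\frac\mu{r^2}\le2000\mu .
$$

Using $\sigma\le1$, $br^2\le1$ and (II.1), we conclude that

$$
\rho''(r)\le2000\mu-\frac{\theta(1-\theta)}4\le\frac\theta{50}-\frac\theta8\le-\frac\theta{20}.\qquad∎
$$

### B. Proof of Proposition II.6

For $\eta$-close pairs,

$$
|W(q,v;x)-W(q',v';x)|\le\frac1\mu\,|(q-q')^*x|\,|v^*x|^j+|(v-v')^*x|\,|(v+v')^*x|^{j-1}. \tag{IV.5}
$$

**(a)** By Cauchy–Schwarz and (IV.1), the right side has expectation at most $C\theta\eta/\mu+C\eta$. Since $\mu\le\theta$, this proves (a).

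**(b)** Take $\eta=p^{-12}$. The ball $B$ has an $\eta$-net $N\subset B$ with at most $(1+4/\eta)^n\le p^{13n}$ points (Lemma A.2).

Fix $(q,v)\in N\times N$. For every integer $m\ge2$, (IV.1) gives

$$
\mathbb E|W|^m\le\theta\,4^m\,\mathbb EZ^{2m}\le\frac{m!}2\,(64\theta)\,8^{m-2}.
$$

Apply Bernstein's inequality (Lemma A.1) with $\ell=31n\log p$, so that $\ell/p=31\theta\varepsilon^2$. A union bound shows that

$$
\max_{N\times N}|\widehat T-T|\le C\theta(\varepsilon+\varepsilon^2)\le C\theta\varepsilon,
$$

except with probability $2p^{26n-31n}\le p^{-8}$.

To pass from the net to $B\times B$, note that (IV.5) is at most $\omega(x):=C\eta(1+\|x\|^3)/\mu$. Our hypotheses give $n\le p$ and $1/\mu\le p$, so

$$
\mathbb E\,\omega(x)\le C\eta\,n^{3/2}/\mu\le Cp^{-9}.
$$

By Markov's inequality, $\frac1p\sum_k\omega(x^{(k)})\le C/p$ except with probability $p^{-8}$. On this event, the values of $\widehat T-T$ at any two $\eta$-close pairs differ by at most $C/p\le C\theta\varepsilon^2\le C\theta\varepsilon$. ∎

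### C. Proof of Proposition II.7

Write $g=g(\cdot\,;\widehat Y)$ and apply (IV.2) to $\Phi=f(\cdot\,;\widehat Y)-F$. Since $t\ge\mu$ and $t^{-2}\le4n$, on the closure of $\Gamma$ we have

$$
\|\nabla g-\nabla G\|\le\frac{\theta\delta}t\le\frac\theta{40},\qquad
\|\nabla^2g-\nabla^2G\|\le\frac{\theta\delta}{\mu t^2}+\frac{\theta\delta}{t^3}\le\frac{8n\theta\delta}\mu\le\frac\theta{40}.
$$

With Proposition II.5, this gives the three-region property with constant $1/40$.

The radial derivative of $g$ is positive on the boundary of $R_1$. So the minimum of $g$ over $R_1$ is attained at an interior point $w_\star$, which is a local minimizer. There is no local minimizer in $R_2$, where the gradient is nonzero, or in $R_3$, where the Hessian has a negative direction. There is no second one in $R_1$, by strong convexity.

Finally, $\nabla G(0)=\mathbb E[h'(x_n)\,\bar x]=0$, so $\|\nabla g(0)\|\le\theta\delta$. Strong convexity and $\nabla g(w_\star)=0$ give

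$$
\frac\theta{40\mu}\|w_\star\|^2\le w_\star^*\big(\nabla g(w_\star)-\nabla g(0)\big)\le\theta\delta\,\|w_\star\|.
$$

Hence $\|w_\star\|\le40\mu\delta$. ∎

### D. Proof of Theorem II.1

We first translate both sample size conditions into bounds on $\varepsilon$. Let $L=\log\frac n{\mu\theta}$, and let $K$ be $n^3/(\theta\mu^2)$ or $n^4/(\theta\mu^4)$. Then $\log(KL)\le5L$. Since $(\log p)/p$ decreases for $p\ge3$, the condition $p\ge C_0KL$ implies $(\log p)/p\le(5+\log C_0)/(C_0K)$. So for any prescribed absolute constant $c>0$, a large enough $C_0$ ensures $p\ge1/\mu$ and

$$
\varepsilon\le c\,\frac\mu n\ \text{ in Theorem II.1},\qquad \varepsilon\le c\,\frac{\mu^2}{n^{3/2}}\ \text{ in Theorem II.3}. \tag{IV.6}
$$

The functions $\tanh$ and $\operatorname{sech}^2$ are $1$-Lipschitz and bounded by $1$. We may therefore apply Proposition II.6(b) with the following three choices.

| $\varphi(z)$ | $j$ | $\widehat T(q,v)$ | $T(q,v)$ |
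|---|---|---|---|
| $\tanh(z/\mu)$ | $1$ | $v^*\nabla f(q;X_0)$ | $v^*\nabla F(q)$ |
| $\operatorname{sech}^2(z/\mu)$ | $2$ | $\mu\,v^*\nabla^2f(q;X_0)\,v$ | $\mu\,v^*\nabla^2F(q)\,v$ |
| $1$ | $2$ | $\theta\,v^*Sv$ | $\theta\,v^*v$ |

Let $\mathcal E$ be the event that its conclusion holds for all three. Then $\mathbb P(\mathcal E)\ge1-6p^{-8}\ge1-p^{-6}$.

On $\mathcal E$, the first two rows show that $X_0$ is $\delta$-accurate with $\delta=C\varepsilon$. By (IV.6) with $c$ small, $\delta\le\mu/(320n)$. Proposition II.7 now gives the theorem, including (II.2). ∎

### E. Proofs of Lemma II.8 and Theorem II.3

*Proof of Lemma II.8.* Put $P=(A_0SA_0^*)^{-1/2}$. The matrix $V^*MV=(U^*PU)\Sigma$ is similar to the positive definite matrix $\Sigma^{1/2}U^*PU\Sigma^{1/2}$. So the eigenvalues of $M$ are positive, and $\lambda+1/\lambda\ge2$ gives

$$
\operatorname{tr}M+\operatorname{tr}M^{-1}\ge2n .
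$$

Also $MSM^*=I$, so $\|M\|_F^2=\operatorname{tr}S^{-1}$ and $\|M^{-1}\|_F^2=\operatorname{tr}S$. Let $s_1,\dots,s_n\ge1/2$ be the eigenvalues of $S$. Expanding the squares,

$$
\|M-I\|_F^2+\|M^{-1}-I\|_F^2\le\operatorname{tr}S^{-1}+\operatorname{tr}S-2n=\sum_{i=1}^n\frac{(s_i-1)^2}{s_i}\le2n\,\|S-I\|^2.\qquad∎
$$

*Proof of Theorem II.3.* Work on $\mathcal E$, with $c$ small in (IV.6). The third row of the table gives $\|S-I\|\le C\varepsilon\le1/2$. So $\overline Y$ is well defined, and Lemma II.8 gives

$$
\eta:=\|M-I\|\le C\sqrt n\,\varepsilon\le1 .
$$

Replacing $X_0$ by $MX_0$ replaces $\widehat T(q,v)$ by $\widehat T(M^*q,M^*v)$. For unit vectors $q$ and $v$, the pair $(M^*q,M^*v)$ lies in $B\times B$ and is $\eta$-close to $(q,v)$. The bound on $\mathcal E$ holds uniformly over $B\times B$, so it applies even though $M$ depends on $X_0$. Together with Proposition II.6(a), it yields

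$$
|\widehat T(M^*q,M^*v)-T(q,v)|\le C\theta\varepsilon+C\theta\eta/\mu\le C\theta\sqrt n\,\varepsilon/\mu .
$$

Thus $VU^*\overline Y=MX_0$ is $\delta$-accurate with $\delta=C\sqrt n\,\varepsilon/\mu$. By (IV.6), $\delta\le\mu/(320n)$, and Proposition II.7 completes the proof. ∎

## Appendix: Standard Tools

**Lemma A.1 (Bernstein's inequality [11, Theorem 2.10]).** *Let $W_1,\dots,W_p$ be i.i.d. real random variables, and let $\nu,D>0$ satisfy $\mathbb E|W_1|^m\le\frac{m!}2\,\nu D^{m-2}$ for all integers $m\ge2$. Then for every $\ell>0$,*

$$
\mathbb P\Big[\Big|\frac1p\sum_{k=1}^pW_k-\mathbb EW_1\Big|\ge\sqrt{\frac{2\nu\ell}p}+\frac{D\ell}p\Big]\le2e^{-\ell}.
$$

**Lemma A.2 (Covering a ball [12, Corollary 4.2.13]).** *For every $\eta>0$, a closed Euclidean ball of radius $R$ in $\mathbb R^n$ contains a set of at most $(1+2R/\eta)^n$ points such that every point of the ball is within distance $\eta$ of this set.*

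## References

[1] J. Sun, Q. Qu and J. Wright, "Complete dictionary recovery over the sphere I: Overview and the geometric picture," *IEEE Trans. Inf. Theory*, vol. 63, no. 2, 2017. arXiv:1511.03607.

[2] J. Sun, Q. Qu and J. Wright, "Complete dictionary recovery over the sphere II: Recovery by Riemannian trust-region method," *IEEE Trans. Inf. Theory*, vol. 63, no. 2, 2017. arXiv:1511.04777.

[3] D. A. Spielman, H. Wang and J. Wright, "Exact recovery of sparsely-used dictionaries," in *Proc. COLT*, 2012.

[4] D. Gilboa, S. Buchanan and J. Wright, "Efficient dictionary learning with gradient descent," arXiv:1809.10313, 2018.

[5] Y. Bai, Q. Jiang and J. Sun, "Subgradient descent learns orthogonal dictionaries," arXiv:1810.10702, 2018.

[6] L. Shi and Y. Chi, "Manifold gradient descent solves multi-channel sparse blind deconvolution provably and efficiently," arXiv:1911.11167, 2019.

[7] P. Wang, N. Zarifis and J. Diakonikolas, "Efficient optimization on the Euclidean sphere: Riemannian gradient alignment as a unifying principle," arXiv:2609.07723, 2026.

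[8] S. Mei, Y. Bai and A. Montanari, "The landscape of empirical risk for non-convex losses," arXiv:1607.06534, 2016.

[9] R.-C. Li, "Relative perturbation bounds for the unitary polar factor," Tech. Rep. UCB/CSD-94-854, University of California, Berkeley, 1994.

[10] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[11] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford University Press, 2013.

[12] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.
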